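# A short proof of the dichotomy for Weighted Subset Odd Cycle Transversal on $H$-free graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Brettell, Johnson and Paulusma determined the complexity of Weighted Subset Odd Cycle Transversal on $H$-free graphs for all but three graphs $H$. We give a short proof of their theorem. In the main case, $H=3P_1+P_2$, every solution consists of two pieces that share at most one vertex. Each piece lies in one of polynomially many explicit solutions, and the best way to combine two of these is a bipartite independent set problem. One recursion handles the other tractable cases.

## 1. Introduction

An instance of **Weighted Subset Odd Cycle Transversal** (WSOCT) consists of a graph $G=(V,E)$, a set $T\subseteq V$ of *terminals*, non-negative rational vertex weights $w$, and a bound $k$. The question is whether some vertex set of weight at most $k$ meets every odd cycle that contains a terminal.

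A graph is *$H$-free* if it has no induced subgraph isomorphic to $H$. We write $P_r$ for the $r$-vertex path, $+$ for disjoint union, and $sH$ for $s$ disjoint copies of $H$.

**Theorem 1** (Brettell, Johnson and Paulusma [1]). *Let $H\notin\{2P_1+P_3,\ P_1+P_4,\ 2P_1+P_4\}$. On $H$-free graphs, WSOCT is polynomial-time solvable if $H$ is an induced subgraph of $3P_1+P_2$, $P_1+P_3$ or $P_4$, and is NP-complete otherwise.*

### Previous work

To my knowledge, the proof in [1] is the only previous one, and the three excluded cases remain open. Its main part is the algorithm for $(3P_1+P_2)$-free graphs, which uses:

- five structural lemmas on the vertices that lie on odd cycles and how they attach to the rest;
- a separate algorithm for exceptional "2-clique solutions";
- a main algorithm with two further cases;
- a subroutine for Weighted Odd Cycle Transversal on $sP_2$-free graphs.

Two more algorithms treat $P_1+P_3$ and $P_4$. The hardness part builds on [2, 3, 10].

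The same classification is proved in [1] for Weighted Subset Feedback Vertex Set. Paesani, Paulusma and Rzążewski [9] completed that classification with an algorithm for $(2P_1+P_4)$-free graphs based on mim-width. They left the odd-cycle version open.

### What is new

The contribution is a simpler proof of the whole of Theorem 1. It uses no lemma of [1] and no earlier algorithm for a cycle transversal problem. There are three changes.

1. We group the vertices on odd cycles into *clusters*, using only the edges of non-bipartite blocks. In [1] they are grouped using all edges between them. With our definition, the required attachment property holds in every graph and has no exceptional case (Lemma 2).
2. We cut a solution at a single vertex (Lemma 3), so only solutions with at most one cluster need to be described (Lemma 4). The algorithm becomes a single loop.
3. One recursion covers both $P_4$ and $P_1+P_3$. In fact, it covers all graphs built from $(3P_1+P_2)$-free graphs by disjoint unions and joins (Proposition 6).

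The price is a larger exponent in the running time, which I have not tried to optimise.

Several ideas are borrowed. Guessing the few vertices that lie on no odd cycle, together with their neighbours, comes from [1], as does the use of Olariu's theorem. Cut computations are used in [1, 10]. Covering a bipartite solution by two maximal independent sets comes from [3], and the analysis of a join follows [1, 2]. Pairs of containers, with a different auxiliary graph, are used for Odd Cycle Transversal in [5].

### Tools and notation

We use Menger's theorem and the following classical results.

- A maximum-weight independent set in a bipartite graph can be found in polynomial time, by a minimum cut computation.
- A $P_4$-free graph with at least two vertices is disconnected or has a disconnected complement (Seinsche [12]).
- A $(P_1+P_3)$-free graph with connected complement is $3P_1$-free or a disjoint union of complete graphs (Olariu [8], stated for complements).
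- Vertex Cover and Hamiltonian Path are NP-complete [6], as is 3-edge-colourability of cubic graphs (Holyer [7]).

For $R\subseteq V$, let $N(R)$ be the set of vertices outside $R$ with a neighbour in $R$. Two sets are *anticomplete* if they are disjoint and no edge joins them. We identify components with their vertex sets.

Call $B\subseteq V$ **good** if no odd cycle of $G[B]$ contains a terminal. Subsets of good sets are good. The good sets are the complements of the transversals, so it suffices to find a good set of maximum weight.

## 2. Clusters

Recall that the blocks of a graph partition its edges, and that every cycle lies in one block. The **clusters** of a set $B\subseteq V$ are the components of the graph formed by the union of the non-bipartite blocks of $G[B]$.

Thus the clusters of $B$ are pairwise disjoint, and every odd cycle of $G[B]$ lies in one of them. Each cluster contains an odd cycle, and so has at least three vertices.

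**Lemma 2.** *Let $G$ be any graph, and let $K$ be a cluster of $B\subseteq V$.*

*(a) Every vertex of $K$ lies on an odd cycle of $G[B]$.*

*(b) Every component $D$ of $G[B\setminus K]$ satisfies $|N(D)\cap K|\le1$. In particular, every vertex of $B\setminus K$ has at most one neighbour in $K$.*

*Proof.* (a) A vertex $v\in K$ lies in a block that contains an odd cycle $C$. Suppose $v\notin C$. By Menger's theorem there are two paths from $v$ to $C$ that share only $v$ and meet $C$ only at their ends. The two arcs of $C$ between these ends have different parities, so one of them completes an odd cycle through $v$.

(b) Suppose $x,y\in N(D)\cap K$ are distinct. Join them by a path through $D$, and by a path in $K$ that uses only edges of non-bipartite blocks. The resulting cycle shares an edge with a non-bipartite block inside $K$, so it lies in that block. This is impossible, because it meets $D$. ∎

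By (a), a set is good if and only if none of its clusters contains a terminal. Hence goodness can be tested in polynomial time, and WSOCT is in NP.

## 3. The algorithm for $(3P_1+P_2)$-free graphs

In this section $G$ is $(3P_1+P_2)$-free. Equivalently:

> $(\ast)$ A set that is anticomplete to an edge contains no independent triple.

A *1-separation* of $B$ is a partition $(D_1,Z,D_2)$ of $B$, with empty parts allowed, such that $|Z|\le1$ and $D_1$ is anticomplete to $D_2$. Its *sides* are $D_1\cup Z$ and $D_2\cup Z$. Every cycle of $G[B]$ lies in one side, so $B$ is good if and only if both sides are good.

Call a good set **basic** if it has no terminal or has at most one cluster.

**Lemma 3.** *Every good set $B$ has a 1-separation whose sides are basic.*

*Proof.* If $B$ has at most one cluster, take $(B,\emptyset,\emptyset)$. Otherwise let $K$ and $K'$ be distinct clusters, and let $D_1$ be the component of $G[B\setminus K]$ containing $K'$. By Lemma 2(b), there is $z\in K$ with $N(D_1)\cap K\subseteq\{z\}$. Put $D_2=B\setminus(D_1\cup\{z\})$. Then $(D_1,\{z\},D_2)$ is a 1-separation. Both $D_1\supseteq K'$ and $D_2\supseteq K\setminus\{z\}$ contain an edge. So, by $(\ast)$, neither contains an independent triple.

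Suppose a side $D_i\cup\{z\}$ is not basic. Then it has a terminal $t$ and two clusters $L,L'$ of its own, named so that $z\notin L'$. By Lemma 2(a), $t\notin K\cup L\cup L'$, and in particular $t\ne z$.

Apply Lemma 2(b) to this side. Since $|L|\ge3$, some $x\in L\setminus\{z\}$ is non-adjacent to $t$. Since $|L'|\ge3$, some $y\in L'$ is non-adjacent to both $t$ and $x$. Then $\{t,x,y\}$ is an independent triple in $D_i$, a contradiction. ∎

**Lemma 4.** *In polynomial time one can compute a family $\mathcal P$ of good sets such that every basic set is contained in a member of $\mathcal P$.*

*Proof.* Let $\mathcal I$ consist of the independent sets of size at most two, and of the sets $V\setminus N(A)$ where $A$ is an independent triple. The latter sets are independent by $(\ast)$. Every independent set is contained in a member of $\mathcal I$.

Let $\mathcal P$ consist of the good sets among the following polynomially many candidates:

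- $I\cup I'$, for $I,I'\in\mathcal I$;
- $P(R,X)=R\cup X\cup\big(V\setminus(T\cup N(R))\big)$, for $R,X\subseteq V$ with $|R|,|X|\le12$.

Let $B$ be basic. If $B$ has no terminal, it lies in the good set $P(\emptyset,\emptyset)=V\setminus T$. If $B$ has no cluster, then $G[B]$ is bipartite. So $B$ lies in some $I\cup I'$, which is good because it induces a bipartite graph.

Now suppose that $B$ has exactly one cluster $K$. Put $R=B\setminus K$ and $X=N(R)\cap K$. The graph $G[R]$ is bipartite. Choose three edges of a cycle in $K$. No vertex belongs to all three, so by Lemma 2(b) each vertex of $R$ is anticomplete to at least one of them. By $(\ast)$ and bipartiteness, at most four vertices of $R$ are anticomplete to any one edge. Hence $|R|\le12$. Lemma 2(b) also gives $|X|\le|R|$.

Let $P=P(R,X)$. Since $K$ has no terminal, we have $B\subseteq P$ and $P\cap T\subseteq R$. Consider a cycle of $G[P]$ through a terminal, and let $D$ be the component of $G[R]$ containing that terminal. As $P\cap N(R)=X\subseteq K$, Lemma 2(b) gives $|N(D)\cap P|\le1$. The cycle therefore stays within $D\cup(N(D)\cap P)\subseteq B$. Since $B$ is good, the cycle is even. Thus $P$ is good, and $P\in\mathcal P$. ∎

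**Proposition 5.** *A maximum-weight good set in a $(3P_1+P_2)$-free graph can be found in polynomial time.*

*Proof.* For all $Q_1,Q_2\in\mathcal P$ and all $Z\subseteq Q_1\cap Q_2$ with $|Z|\le1$, find anticomplete sets $D_1\subseteq Q_1\setminus Z$ and $D_2\subseteq Q_2\setminus Z$ of maximum total weight. Output the heaviest set $D_1\cup Z\cup D_2$ found.

Each step is a maximum-weight independent set problem in a bipartite graph. Its two classes are disjoint copies of $Q_1\setminus Z$ and $Q_2\setminus Z$. A vertex $u$ in the first class is joined to $v$ in the second when $u=v$ or $uv\in E$.

Every set found is good, because it has a 1-separation with sides inside the good sets $Q_1$ and $Q_2$. Conversely, by Lemmas 3 and 4, an optimal good set is feasible for some choice of $Q_1,Q_2,Z$. ∎

## 4. Unions and joins

The *join* of two disjoint graphs is obtained by adding all edges between them. Let $\mathcal G$ be the class of graphs in which every connected induced subgraph with connected complement is $(3P_1+P_2)$-free.

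Clearly $\mathcal G$ contains the $(3P_1+P_2)$-free graphs. It contains the $P_4$-free graphs by Seinsche's theorem. It contains the $(P_1+P_3)$-free graphs by Olariu's theorem, which shows that the subgraphs in question are even $3P_1$-free. So the next proposition gives all tractable cases of Theorem 1.

**Proposition 6.** *WSOCT is polynomial-time solvable on $\mathcal G$.*

*Proof.* Call a set *$T$-independent* if none of its terminals has a neighbour in the set. Let $a$, $b$ and $c$ be the maximum weights of an independent set, a $T$-independent set and a good set of $G$, respectively. We compute all three recursively.

If $G$ and its complement are connected, then $G$ is $(3P_1+P_2)$-free, and Proposition 5 gives $c$. Now add a vertex $u$ of weight $w(V)+1$, adjacent to all of $V$. The graph remains $(3P_1+P_2)$-free, and every optimal good set contains $u$. If $u$ is a terminal, then $B\cup\{u\}$ is good exactly when $B$ is independent. If $u$ is not a terminal, it is good exactly when $B$ is $T$-independent. So Proposition 5 also gives $a$ and $b$.

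Otherwise $G$ is the disjoint union or the join of two smaller graphs $G_1,G_2\in\mathcal G$, with values $a_i,b_i,c_i$. For a disjoint union, the values add. For a join, let $m_i$ be the largest weight of a non-terminal of $G_i$, or $0$ if there is none. Then

$$
\begin{aligned}
a&=\max\{a_1,\ a_2\},\\
b&=\max\{b_1,\ b_2,\ w(V\setminus T)\},\\
c&=\max\{c_1,\ c_2,\ w(V\setminus T),\ a_1+a_2,\ b_1+m_2,\ b_2+m_1\}.
\end{aligned}
$$

The first two formulas are immediate. Every term in the third is the weight of a good set: $a_1+a_2$ comes from a bipartite subgraph, and the last two come from subgraphs in which all terminals have degree at most one.

For the reverse inequality, let $B$ be good and put $B_i=B\cap V(G_i)$. In view of the first three terms, we may assume that both $B_i$ are non-empty and, by symmetry, that $B_1$ contains a terminal $t$. As $t$ lies in no triangle of $G[B]$, the set $B_2$ is independent. If $B_1$ is also independent, then $w(B)\le a_1+a_2$.

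So let $xy$ be an edge in $B_1$. Every edge in $B_1$ forms a triangle with every vertex of $B_2$. Hence $B_1$ is $T$-independent and $B_2$ has no terminal. In particular $t\notin\{x,y\}$. Distinct $p,q\in B_2$ would give the 5-cycle $tpxyqt$. Thus $|B_2|=1$ and $w(B)\le b_1+m_2$.

The recursion has fewer than $2|V|$ nodes, so it takes polynomial time. ∎

## 5. Hardness

The following results are known, and we include short proofs for completeness. The constructions for split graphs and $5P_1$-free graphs follow [2, 4] and [1, 10], respectively. The other two cases were proved in [3].

**Proposition 7.** *WSOCT is NP-hard on split graphs, on triangle-free graphs, on $5P_1$-free graphs, and on claw-free graphs.*

*Proof.* For the first three classes, take an instance $(J,k)$ of Vertex Cover. We construct a graph containing $V(J)$, give these vertices weight $1$, and give every new vertex weight $k+1$. It then suffices to check that a set $S\subseteq V(J)$ is a transversal exactly when it is a vertex cover of $J$.

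*Split graphs.* Make $V(J)$ a clique. For each $uv\in E(J)$, add a terminal adjacent only to $u$ and $v$. An edge not covered by $S$ leaves a triangle through a terminal. Deleting a vertex cover leaves every terminal with degree at most one.

*Triangle-free graphs.* Replace each $uv\in E(J)$ by two $u$–$v$ paths, of lengths two and three. Make the middle vertex of the shorter path a terminal. An uncovered edge leaves a 5-cycle through a terminal. Deleting a vertex cover again leaves every terminal with degree at most one.

*$5P_1$-free graphs.* We may assume that $V(J)$ is partitioned into independent sets $X_1,X_2,X_3$. Indeed, subdividing every edge twice makes $J$ 3-colourable and raises its vertex cover number by exactly $|E(J)|$ [11]. Add vertices $r_1,r_2,r_3$ to $J$, and make each $X_i\cup\{r_i\}$ a clique. Add a single terminal $t$, adjacent only to $r_1,r_2,r_3$. Four cliques cover the vertices, so the graph is $5P_1$-free.

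An uncovered edge $uv$ with $u\in X_i$ and $v\in X_j$ leaves the 5-cycle $tr_iuvr_jt$. Deleting a vertex cover makes the three cliques pairwise anticomplete. Then $t$, which has one neighbour in each, lies on no cycle.

*Claw-free graphs.* Let $J$ be a cubic graph, and let $G$ be its line graph, which is claw-free. Make every vertex of $G$ a terminal of weight $1$. The good sets are exactly the unions of two matchings of $J$. So a good set of weight at least $|V(J)|$ exists exactly when $J$ has two disjoint perfect matchings, that is, when $J$ is 3-edge-colourable. ∎

**Proof of Theorem 1.** Proposition 6 gives the tractable cases. Split graphs have no induced $C_4$, $C_5$ or $2P_2$. Hence, by Proposition 7, the problem is NP-complete whenever $H$ has an induced $C_3$, $C_4$, $C_5$, $2P_2$, $5P_1$ or claw.

Suppose $H$ has none of these. Every cycle of length at least six has an induced $2P_2$. So $H$ is a claw-free forest, that is, a disjoint union of paths. As $H$ is $2P_2$-free, at most one of these paths has an edge, and that path has at most four vertices. As $H$ is $5P_1$-free, it is one of

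$$sP_1\ (s\le4),\qquad sP_1+P_2\ (s\le3),\qquad sP_1+P_3\ (s\le2),\qquad sP_1+P_4\ (s\le2).$$

Each of these is either one of the three excluded graphs or an induced subgraph of $3P_1+P_2$, $P_1+P_3$ or $P_4$. ∎

## 6. The feedback vertex set version

The proof of Theorem 1 is complete. The same method gives the companion theorem of [1]: *Theorem 1 also holds for Weighted Subset Feedback Vertex Set*, in which every cycle through a terminal must be met.

Now call $B$ good if no cycle of $G[B]$ contains a terminal, and form clusters from all blocks that contain a cycle. Lemmas 2 and 3 hold with "cycle" in place of "odd cycle". Three other points need attention.

**Forests.** Define $\mathcal P$ as before, with the new meaning of good. The proof of Lemma 4 still covers good sets with no terminal or with exactly one cluster. Also, every good set $R$ with $|R|\le12$ lies in the good set $P(R,\emptyset)$.

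Proposition 5 needs only that every good set $B$ has a 1-separation whose sides lie in members of $\mathcal P$. If $B$ has at least two clusters, use the 1-separation of Lemma 3. There $D_i$ has no independent triple, so a side with no cluster has at most five vertices and is covered. If $B$ is independent, it lies in a member of $\mathcal I\subseteq\mathcal P$.

It remains to treat the case where $G[B]$ is a forest with an edge. Let $z$ be the neighbour of a leaf, let $D_2$ be the set of leaves adjacent to $z$, and put $D_1=B\setminus(D_2\cup\{z\})$. By $(\ast)$, the set $Y$ of non-neighbours of $z$ in $D_1$ has at most four vertices. Each vertex of $D_1\setminus Y$ has a neighbour in $Y$, because it is not a leaf and there is no triangle. These neighbours are distinct, because there is no 4-cycle. So the side $D_1\cup\{z\}$ has at most nine vertices and is covered. The other side lies in $I\cup\{z\}$ for some $I\in\mathcal I$. This set induces a forest, so it belongs to $\mathcal P$.

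**Joins.** If $|B_1|,|B_2|\ge2$, then every vertex of $B$ lies on a 4-cycle. So in the formula for $c$, replace $a_1+a_2$ by the two terms $a_1+M_2$ and $a_2+M_1$, where $M_i$ is the largest vertex weight in $G_i$.

**Hardness.** The first three reductions work unchanged. In the fourth, let $J$ be an arbitrary graph. The good sets of its line graph are now the edge sets of vertex-disjoint unions of paths in $J$. A good set of weight at least $|V(J)|-1$ therefore exists exactly when $J$ has a Hamiltonian path.
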